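\documentclass[onecolumn,10pt,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\PT}{${\cal PT}$}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{{\cal U}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Parity-time-symmetric Scully-Lamb laser at arbitrary gain saturation: Quantum line shape at the exceptional point and exact non-reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze coupled active and passive microresonators with the Scully-Lamb master equation, keeping gain saturation to all orders and making no semiclassical approximation. We obtain a closed formula for the first-order coherence of the emitted light near the lasing exceptional point, and we prove an error bound that holds for all delay times. The formula shows what replaces the divergence of the Petermann linewidth. Namely, as the exceptional point is approached from the broken parity-time phase, the line is first Lorentzian, then Gaussian, and finally a quartic exponential. Its width at the exceptional point scales as $N^{-1/4}$ in the saturation photon number $N$, instead of the usual $N^{-1}$, with a prefactor that we find explicitly. Additionally, we show that the backward transmissivity equals the forward one at a rescaled input power. This law is exact for any photon number and locates the frequencies at which non-reciprocity vanishes at every power.
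\end{abstract}

\maketitle

\section{Introduction}

Two coupled resonators, one with gain and one with loss, form the simplest optical system with parity-time (\PT) symmetry~\cite{Bender1998,Ozdemir2019}. Its unbroken and broken phases meet at an exceptional point (EP), where two supermodes coalesce. Experiments with whispering-gallery resonators have demonstrated this transition, together with non-reciprocal transmission at low power~\cite{Peng2014,Chang2014}.

Arkhipov {\it et al.}~\cite{Arkhipov2019} described such a system by the Scully-Lamb laser model~\cite{Scully1967}. They showed that gain saturation modifies the EP and accounts for the non-reciprocity. Their analysis rests on two approximations: the master equation is truncated at fourth order in the field, and the operators are then replaced by numbers. Later quantum studies treated the two cavities with saturation dropped~\cite{Arkhipov2020}, a single saturated cavity~\cite{Minganti2021}, and, numerically, two lasers with a few photons each~\cite{Ortega2026}.

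Saturation and noise are both essential at an EP above the lasing threshold. Linearized theory multiplies the Schawlow-Townes linewidth by the Petermann factor~\cite{Petermann1979,Wang2020}, which is infinite there. The squared Lorentzian found for linear systems~\cite{Yoo2011} applies only below threshold. The consequences for sensors based on nonlinear EPs~\cite{Bai2023} are under active discussion~\cite{Zheng2025,Darcie2025,Yu2026}. The closest earlier works are those of Weis {\it et al.}~\cite{Weis2022} and of Shmakov and Littlewood~\cite{Shmakov2023}. They studied a classical model of coalescing limit cycles, in which the frequency undergoes a noisy pitchfork bifurcation. Reference~\cite{Shmakov2023} gives the scaling variables of this model and its coherence function far from the bifurcation, and treats the critical region numerically. To our knowledge, the line shape at a lasing EP has not been derived from a quantum laser model.

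Here we derive it, removing both approximations of Ref.~\cite{Arkhipov2019}. Our main result is a single formula for the coherence function, with a proven error bound, which covers the Petermann regime, the EP itself, and the onset of line splitting. We also obtain an exact relation between the two directions of transmission.

The paper is organized as follows. Section~II introduces the master equation. Section~III states the results on the EP, the emission spectra, and non-reciprocity. Section~IV compares them with earlier work, and Sec.~V concludes. The proofs are given in Appendices~A--D.

\section{Laser quantum master equation at arbitrary gain saturation}

We consider the setup of Refs.~\cite{Peng2014,Arkhipov2019}. The active cavity 1 and the passive cavity 2 have frequencies $\omega_{1,2}$, total loss rates $\Gamma_{1,2}>0$, and mutual coupling $\kappa>0$. Cavity $j$ is coupled to its own waveguide at the rate $\gamma_j$, which is included in $\Gamma_j$. Ports 1 and 4 address cavities 1 and 2, respectively. When cavity $j$ is driven at frequency $\omega_l$, the rotating-frame Hamiltonian is ($\hbar=1$)
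\be
\hat H=-\Delta\,\hat a_1^\dagger\hat a_1-(\Delta+\delta)\,\hat a_2^\dagger\hat a_2+i\left(\kappa\,\hat a_1\hat a_2^\dagger+\epsilon^*\hat a_j-{\rm h.c.}\right),
\ee
where $\Delta=\omega_l-\omega_1$, $\delta=\omega_1-\omega_2$, and $|\epsilon|^2=\gamma_jP/\omega_l$ for input power $P$.

In the Scully-Lamb model~\cite{Scully1967}, excited resonant atoms arrive at a rate $r$ and interact with the field for an exponentially distributed time. Thus,
\begin{align}
\frac{d\hat\rho}{dt}&={\cal L}\hat\rho=-i[\hat H,\hat\rho]+\sum_{j=1}^2\Gamma_j\Big(\hat a_j\hat\rho\hat a_j^\dagger-\tfrac12\{\hat a_j^\dagger\hat a_j,\hat\rho\}\Big)+r(\Phi\hat\rho-\hat\rho),\label{ME}\\
\Phi\hat\rho&=\int_0^\infty d\tau\,e^{-\tau}\Tr_{\rm at}\!\left[e^{-i\tau\hat V/2}\big(\hat\rho\otimes|e\rangle\langle e|\big)e^{i\tau\hat V/2}\right],\qquad
\hat V=\frac{\hat a_1\sigma_++\hat a_1^\dagger\sigma_-}{\sqrt N}.\label{Phi}
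\end{align}
In terms of the gain $A$ and the gain saturation coefficient $B$, we have $N=A/B$ and $r=2AN$. Expanding $\Phi$ to fourth order in $\hat V$ gives the master equation of Ref.~\cite{Arkhipov2019}. We keep $\Phi$ in full. Equation~(\ref{ME}) has exactly one steady state (see Appendix~A), which we denote by $\hat\rho$ from now on.

Throughout, we write
\be
h=1/N,\qquad \Gamma=\Gamma_1+\Gamma_2,\qquad \kappa_0=\Gamma_2/2,
\ee
and in error estimates we measure all rates in units of $\kappa_0$.

\section{Results}

In Secs.~III~A--D the system lases without a drive. We therefore set $\epsilon=\Delta=0$ and assume $A>\Gamma$. The drive is restored in Sec.~III~E.

\subsection{Rate equations}

Let $|z\rangle$, with $z=(\alpha,\beta)$, be the coherent state with amplitudes $\sqrt N\alpha$ and $\sqrt N\beta$. To a function $\phi(z)$ we assign the antinormally ordered operator
\be
\Op\phi=\frac{N^2}{\pi^2}\int\phi(z)\,|z\rangle\langle z|\,d^4z .
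\ee
Then $\E\phi\equiv\Tr(\hat\rho\Op\phi)$ is the average over the Husimi distribution $Q$, which is a true probability distribution. For any $m\ge1$ and any smooth $\phi$ supported in a fixed ball, we find (see Appendix~B)
\be\label{EXP}
\Big\|{\cal L}^\dagger\Op\phi-\Op\sum_{l<m}h^lL_l\phi\Big\|\le C_mh^m\|\phi\|_{C^{m+1}} .
\ee
The left-hand side is an operator norm, and $\|\phi\|_{C^m}$ is the largest supremum of the derivatives up to order $m$. Each $L_l$ is a real differential operator of order at most $l+1$. Its coefficients are smooth and independent of $h$, and it has no zeroth-order term.

The operator $L_0$ is the time derivative along the solutions of
\be\label{RE}
\dot\alpha=\frac12\Big(\frac{A}{1+n}-\Gamma_1\Big)\alpha-\kappa\beta,\qquad
\dot\beta=(i\delta-\kappa_0)\beta+\kappa\alpha,\qquad n=|\alpha|^2 .
\ee
The operator $L_1$ contains the leading quantum noise.

\subsection{Classical limit and exceptional point}

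It is convenient to introduce
\be
k=\frac{\kappa^2}{\kappa_0},\qquad \mu=\kappa_0-k,\qquad
p(n)=k+\frac{\Gamma_1}{2}-\frac{A}{2(1+n)},\qquad d=\alpha-\frac{\kappa_0}{\kappa}\beta .
\ee
Equation~(\ref{RE}) becomes $\dot\alpha=-p\alpha+kd$ and $\dot d=-p\alpha-\mu d-i\delta(\alpha-d)$. Writing $\bar\alpha d=u-iw$, so that $n|d|^2=u^2+w^2$, we obtain
\be\label{nuw}
\dot n=-2pn+2ku,\qquad
\dot u=k|d|^2-pn-(p+\mu)u+\delta w,\qquad
\dot w=-(p+\mu)w+\delta(n-u).
\ee
For $\delta=0$ there is a circle of lasing states, given by $d=0$ and $n=n_*$, where $p(n_*)=0$. On this circle the net gain is clamped to $k$, and the evolution matrix has the eigenvalues $0$ and $-\mu$. Hence the EP lies at $\kappa=\kappa_0$, and $\mu>0$ is the broken \PT\ phase. At the EP each cavity holds $\bar n=N(A/\Gamma-1)$ photons to leading order.

Near the circle, the instantaneous frequency of the field relative to $\omega_1$ is approximately
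\be
\nu=kw/n_* .
\ee
Quantum noise makes $\nu$ diffuse, and at the EP the diffusion constant is (see Appendix~B)
\be\label{D}
D=\kappa_0^2\,\frac{A+\Gamma}{8\bar n}.
\ee

\subsection{Coherence function near the exceptional point}

The light leaving cavity $j$ is characterized by $g_j(t)=\langle\hat a_j^\dagger(0)\hat a_j(t)\rangle/\langle\hat a_j^\dagger\hat a_j\rangle$, evaluated with the quantum regression formula. We define the normalized density and the effective time
\be\label{S}
S(\nu)\propto\exp\Big[-\frac1D\Big(\frac{\nu^4}{4k}+\frac{\mu\nu^2}{2}-k\delta\,\nu\Big)\Big],\qquad
\theta(t)=\frac{1-e^{-\mu t}}{\mu},
\ee
with $\theta=t$ for $\mu=0$, and the function
\be\label{G}
G(t)=\exp\Big[-\int_0^t\big(D\theta^2+ik\delta\,\theta\big)dt'\Big]\int S(\nu)\,e^{-i\nu\theta(t)}d\nu .
\ee

Our main result is the following. {\it Fix $\Gamma_1,\Gamma_2>0$, $A>\Gamma$, and $M>0$. There are positive constants $\mu_0$, $N_0$, and $C$ such that, whenever
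\be\label{RANGE}
N\ge N_0,\qquad -MN^{-1/2}\le\mu\le\mu_0,\qquad|\delta|\le MN^{-3/4},
\ee
the coherence functions of both cavities satisfy
\be\label{MAIN}
\sup_{t\ge0}|g_j(t)-G(t)|\le C\big(N^{-1/12}+\sqrt{\mu_+}\big),
\ee
where $\mu_\pm=\max(\pm\mu,0)$. If, in addition, $\mu\le MN^{-1/2}$ and $0\le t\le MN^{1/4}$, then}
\be\label{CRIT}
\Big|g_j(t)-\int S(\nu)e^{-i\nu t}d\nu\Big|\le CN^{-1/4}.
\ee
The proof is given in Appendices~C and D. Note that the error in Eq.~(\ref{MAIN}) vanishes as $N\to\infty$ and $\mu\to0$, regardless of how the two limits are related on the broken side.

The formula has a simple interpretation. At the EP, the linear restoring force on $\nu$ disappears. What remains is a cubic force, which arises because a frequency offset shifts the saturated gain. The density $S$ is the balance between this force and quantum noise. The last factor in Eq.~(\ref{G}) is the dephasing caused by the initial spread of $\nu$, and the first factor accounts for the noise added afterwards.

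\subsection{Emission spectra}

The normalized emission spectrum is the probability distribution whose Fourier transform is $g_j$. Convergence of $g_j$ implies, by L\'evy's continuity theorem, convergence of the power emitted into each rescaled frequency interval. All line shapes below are limits in this sense.

Let us first take $\delta=0$ and $N^{-1/2}\ll\mu\ll1$. The quartic term in Eq.~(\ref{S}) is then negligible, and $S$ is Gaussian with variance $D/\mu$. Since $\dot\theta=1-\mu\theta$, we have $\int_0^t\theta^2dt'+\theta^2/(2\mu)=\mu^{-1}\int_0^t\theta\,dt'$. Thus, uniformly in $t$,
\be\label{KUBO}
g_j(t)=\exp\Big[-\frac{D}{\mu^3}\big(\mu t-1+e^{-\mu t}\big)\Big]+o(1),
\ee
which is Kubo's function~\cite{Kubo1954}.

For $\mu\gg N^{-1/3}$, Eq.~(\ref{KUBO}) gives a Lorentzian with half-width $D/\mu^2\simeq K(A+\Gamma)/(32\bar n)$. Here $K=(\kappa_0^2+\kappa^2)^2/(\kappa_0^2-\kappa^2)^2$ is the Petermann factor, so the standard law is recovered. That law fails at $\mu\sim N^{-1/3}$. For $N^{-1/2}\ll\mu\ll N^{-1/3}$, the line is Gaussian, and its width $\sqrt{D/\mu}$ grows much more slowly than $K$.

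The growth stops in the window $|\mu|\lesssim N^{-1/2}$. We set
\be
\nu_c=(\kappa_0D)^{1/4},\qquad\tilde\mu=\frac{\kappa_0^2-\kappa^2}{\nu_c^2},\qquad\tilde\delta=\frac{\kappa_0^2\,\delta}{\nu_c^3},\qquad X=\frac{\omega-\omega_1}{\nu_c}.
\ee
By Eq.~(\ref{CRIT}), as $N\to\infty$ at fixed $\tilde\mu$ and $\tilde\delta$, the spectrum of either cavity converges to
\be\label{LINE}
S_\infty(X)\propto\exp\Big(-\frac{X^4}{4}-\tilde\mu\frac{X^2}{2}+\tilde\delta X\Big).
\ee
At the EP this profile has a flat top, and its full width at half maximum is
\be\label{FWHM}
\boxed{\;\Delta\omega_{\rm EP}=\left[\ln2\;\frac{\Gamma_2^3\,(A+\Gamma_1+\Gamma_2)}{\bar n}\right]^{1/4}.\;}
\ee
As an example, for $\Gamma_1=\Gamma_2$, $A=2\Gamma$, and $\bar n=10^8$, this leading-order expression gives $1.4\times10^{-2}\,\Gamma_2$. A single cavity with the same $A$, $\Gamma$, and $\bar n$ has the Scully-Lamb width $(A+\Gamma)/(4\bar n)=1.5\times10^{-8}\,\Gamma_2$.

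Equation~(\ref{LINE}) also shows how quantum noise rounds the EP. For $\delta=0$ and $\kappa>\kappa_0$, the ratio of the central dip to the two peaks is $e^{-\tilde\mu^2/4}$. The doublet is therefore resolved at half maximum only if $\kappa^2-\kappa_0^2>2\sqrt{\ln2}\,\nu_c^2$.

For $\kappa=\kappa_0$, the maximum of $S_\infty$ lies at $X=\tilde\delta^{1/3}$, which is the classical cube-root response~\cite{Bai2023}. However, this shift exceeds the linewidth only for $|\tilde\delta|\gtrsim1$. The centroid of $S_\infty$ is analytic in $\delta$. Its slope at $\delta=0$, in frequency units, is $(\kappa_0/\nu_c)^2\int X^2S_\infty dX\simeq0.676\,(\kappa_0/\nu_c)^2$, which is finite and proportional to $\sqrt N$.

\subsection{Non-reciprocity of light propagation}

We now restore the drive and allow arbitrary values of all parameters, including $N$. The transmissivities of the coherent signal are $T_{1\to4}=\gamma_1\gamma_2|\langle\hat a_2\rangle/\epsilon|^2$ when cavity 1 is driven, and $T_{4\to1}=\gamma_1\gamma_2|\langle\hat a_1\rangle/\epsilon|^2$ when cavity 2 is driven. They satisfy the exact relation (see Appendix~A)
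\be\label{NR}
T_{4\to1}(P)=T_{1\to4}(fP),\qquad f=\frac{\gamma_2}{\gamma_1}\,\frac{\kappa^2}{\kappa_0^2+(\Delta+\delta)^2}.
\ee
In fact, the entire quantum state of the active cavity is the same in these two experiments, up to a phase rotation. The factor $f$ involves no property of the gain medium.

It follows that transmission is {\it reciprocal at every power} when $f=1$. For $\gamma_1=\gamma_2$ and $\delta=0$, this condition reads $\Delta^2=\kappa^2-\kappa_0^2$. It holds at the EP on resonance and at both supermode frequencies of the unbroken phase, however strongly the gain is saturated. It cannot hold in the broken phase, where $f<1$ at all frequencies.

As $P\to\infty$, both transmissivities tend to the value $T_\infty$ of the unpumped system. For $f<1$, Eq.~(\ref{NR}) then gives the telescoping sum
\be\label{SUM}
\sum_{l=1}^\infty\ln\frac{T_{4\to1}(f^{-l}P)}{T_{1\to4}(f^{-l}P)}=\ln\frac{T_{1\to4}(P)}{T_\infty},
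\ee
provided that none of these transmissivities vanishes. Thus, the isolation accumulated along this ladder of powers equals the gain over the unpumped system at its bottom.

\section{A comparison with earlier results}

In Ref.~\cite{Arkhipov2019}, the effect of saturation on the EP is read from the eigenvalues of a $2\times2$ matrix evaluated at the mean intensity. For the lasing system, Eq.~(\ref{LINE}) shows that these eigenvalues describe resolved lines only when $|\tilde\mu|\gg1$, and it gives the spectrum where they do not. The semiclassical, weak-saturation version of Eq.~(\ref{NR}) is implicit in Appendix~B of that work. Analogous power rescalings are known for classical nonlinear isolators~\cite{Sounas2018}. Equation~(\ref{NR}) shows that neither quantum noise nor strong saturation corrects this rescaling.

The picture of a phase driven by a noisy pitchfork, with its quartic potential, is due to Refs.~\cite{Weis2022,Shmakov2023}. The scaling variables $\tilde\mu$ and $\tilde\delta$ and the limit~(\ref{KUBO}) have counterparts in Ref.~\cite{Shmakov2023}. The finite bandwidth of Petermann noise was established in Ref.~\cite{Lee1998}. What is new here is the closed form~(\ref{G}) across all three regimes, the linewidth~(\ref{FWHM}), and their proof from the quantum master equation, with no reduced model assumed.

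We note that the phase diffusion constant at the bifurcation is independent of the noise strength in the model of Ref.~\cite{Shmakov2023}. It is therefore not the linewidth, which vanishes as $N^{-1/4}$. The field dephases in a time of order $N^{1/4}$, long before the frequency relaxes in a time of order $N^{1/2}$.

Our findings agree qualitatively with the limits on nonlinear EP sensors obtained from classical noise models~\cite{Zheng2025,Darcie2025,Yu2026}. In particular, Ref.~\cite{Yu2026} stresses the role of the nonlinear drift that confines the fluctuations. Equations~(\ref{D}) and (\ref{LINE}) give the corresponding quantum-limited spectrum in terms of laser parameters.

The scope of Eq.~(\ref{MAIN}) is limited in several ways. It concerns the undriven laser with a fast, resonant gain medium. On the unbroken side it covers only $|\mu|\lesssim N^{-1/2}$. It controls the integrated spectrum, not the pointwise spectral density or its far tails. We have not estimated $C$, and we do not claim that the exponent $1/12$ is optimal.

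\section{Conclusions}

We have treated a \PT-symmetric pair of cavities with the full Scully-Lamb master equation. Near the lasing EP, its coherence function is given by Eq.~(\ref{G}) with a controlled error. The Petermann law fails at a distance $N^{-1/3}$ from the EP, and the broadening stops at a distance $N^{-1/2}$, where the line is a quartic exponential of width proportional to $N^{-1/4}$. For the driven system, we have shown that non-reciprocity of the coherent signal is exactly a rescaling of the input power. Both the flat-topped line and the reciprocal frequencies could be sought in the coupled resonators of Refs.~\cite{Peng2014,Chang2014}.

\appendix

\section{The steady state and derivation of Eqs.~(\ref{NR}) and (\ref{SUM})}

Write ${\cal L}={\cal L}_{\rm lin}+r(\Phi-1)$, where ${\cal L}_{\rm lin}$ describes the linear damped cavities. Since $\Phi$ is a quantum channel, the second term is bounded, and ${\cal L}$ generates a completely positive, trace-preserving semigroup.

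An atom adds at most one photon. With $\Gamma_{\min}=\min(\Gamma_1,\Gamma_2)$, the total photon number therefore obeys $d\langle\hat n\rangle/dt\le r-\Gamma_{\min}\langle\hat n\rangle+2|\epsilon|\langle\hat n\rangle^{1/2}$. The time averages of the evolved vacuum have bounded $\langle\hat n\rangle$, so a subsequence converges in trace norm. Its limit is a steady state with finite $\langle\hat n\rangle$.

For uniqueness we use Doeblin's argument. By the Dyson series, $e^{t{\cal L}}-e^{-rt}e^{t{\cal L}_{\rm lin}}$ is a positive map that multiplies traces by $1-e^{-rt}$. Moreover, $e^{t{\cal L}_{\rm lin}}$ takes every state to the same coherent state as $t\to\infty$. Hence, for any two states and large $t$,
\be
\|e^{t{\cal L}}(\hat\rho'-\hat\rho'')\|_1\le2(1-e^{-rt})+e^{-rt}\|e^{t{\cal L}_{\rm lin}}(\hat\rho'-\hat\rho'')\|_1<2 .
\ee
The difference of two distinct steady states would be a multiple of an invariant $\hat\rho'-\hat\rho''$ with trace norm 2, which is impossible.

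Let $\zeta=\kappa_0-i(\Delta+\delta)$. When cavity 1 is driven, phase covariance and uniqueness give $\langle\hat a_1\rangle=\epsilon\,R(|\epsilon|^2)$ for some function $R$. The equation for $\langle\hat a_2\rangle$ is linear and gives $\langle\hat a_2\rangle=\kappa\langle\hat a_1\rangle/\zeta$.

When cavity 2 is driven, we apply the unitary displacement $\hat a_2\to\hat a_2-\epsilon/\zeta$, in the manner of Mollow~\cite{Mollow1975}. It commutes with $\Phi$ and cancels the drive of cavity 2. Through the coupling, it produces a drive $-\kappa\epsilon/\zeta$ of cavity 1. The two master equations are thus unitarily equivalent, and $\langle\hat a_1\rangle=-(\kappa\epsilon/\zeta)R(|\kappa\epsilon/\zeta|^2)$. Inserting $|\epsilon|^2=\gamma_jP/\omega_l$ in each case proves Eq.~(\ref{NR}).

Finally, $\|[\hat V,\hat a_1]\|=N^{-1/2}$ implies $r\|\Phi^\dagger\hat a_1-\hat a_1\|\le A\sqrt N$. Stationarity of $\langle\hat a_1\rangle$ under a drive of cavity 1 then gives
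\be
\big|(i\Delta-\Gamma_1/2-\kappa^2/\zeta)R-1\big|\le A\sqrt N/|\epsilon| .
\ee
So $R$ tends to its nonzero unpumped value as $P\to\infty$, and Eq.~(\ref{SUM}) follows.

\section{Derivation of Eqs.~(\ref{EXP}), (\ref{RE}), and (\ref{D})}

We use the standard properties $\|\Op\phi\|\le\sup|\phi|$ and $(\Op\phi)^\dagger\Op\phi\le\Op|\phi|^2$. With $\hat\alpha=\sqrt h\,\hat a_1$, we also have
\be\label{RULES}
\begin{aligned}
\hat\alpha\Op\phi&=\Op(\alpha\phi),&\hat\alpha^\dagger\Op\phi&=\Op(\bar\alpha\phi-h\partial_\alpha\phi),\\
(\Op\phi)\hat\alpha^\dagger&=\Op(\bar\alpha\phi),&(\Op\phi)\hat\alpha&=\Op(\alpha\phi-h\partial_{\bar\alpha}\phi).
\end{aligned}
\ee
By these rules, ${\cal L}_{\rm lin}^\dagger$ acts on $\phi$ exactly as the drift~(\ref{RE}) with $A=0$, plus the diffusion $h(\Gamma_1\partial_\alpha\partial_{\bar\alpha}+\Gamma_2\partial_\beta\partial_{\bar\beta})$.

For the gain, let $F(z)$ be a $2\times2$ matrix function acting on the atom, and let $v=\alpha\sigma_++\bar\alpha\sigma_-$. Equation~(\ref{RULES}) gives the exact identity
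\be
\tfrac i2[\hat V,\Op F]=\Op(J_0F+hJ_1F),\qquad J_0F=\tfrac i2[v,F],\qquad J_1F=\tfrac i2\big(\partial_{\bar\alpha}F\,\sigma_+-\sigma_-\partial_\alpha F\big).
\ee
The map ${\cal R}\hat X=\int_0^\infty e^{-\tau}e^{i\tau\hat V/2}\hat Xe^{-i\tau\hat V/2}d\tau$ is a contraction in operator norm. Integration by parts shows that ${\cal R}(\hat X-\frac i2[\hat V,\hat X])=\hat X$. Its classical counterpart $R_0=(1-J_0)^{-1}$ is smooth in $\alpha$, because $J_0$ is anti-Hermitian.

For scalar $\phi$, put $F_m=\sum_{l=0}^mh^l(R_0J_1)^l\phi$. Since $J_0\phi=0$, we have $(1-J_0-hJ_1)F_m=\phi-h^{m+1}J_1(R_0J_1)^m\phi$. Therefore,
\be
{\cal R}\Op\phi=\Op F_m+h^{m+1}{\cal R}\Op\big[J_1(R_0J_1)^m\phi\big].
\ee
Now $\Phi^\dagger\hat X=\langle e|{\cal R}\hat X|e\rangle$ and $r=2A/h$. This proves Eq.~(\ref{EXP}), and the gain contributes $2A\langle e|(R_0J_1)^{l+1}\phi|e\rangle$ to $L_l$.

To evaluate the first two terms, note that $\langle e|R_0F|e\rangle=\Tr(\varrho F)$, where $\varrho=\int_0^\infty e^{-\tau}e^{-i\tau v/2}|e\rangle\langle e|e^{i\tau v/2}d\tau$. Direct integration gives
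\be
\Tr(\varrho\sigma_-)=\frac{i\alpha}{2(1+n)},\qquad\varrho_{gg}=\frac{n}{2(1+n)} .
\ee
The term $l=0$ is thus $A(\alpha\partial_\alpha+\bar\alpha\partial_{\bar\alpha})/[2(1+n)]$, which yields Eq.~(\ref{RE}).

We need two facts about the second-order part of the term $l=1$. First, it vanishes at $\alpha=0$, where $R_0=1$ and $\langle e|J_1F|e\rangle=0$. Second, take $\alpha$ real, and let $\partial_i$ be the derivative with respect to ${\rm Im}\,\alpha$. The part of $J_1F$ containing $\partial_i$ is $-\frac14(\partial_iF\,\sigma_++\sigma_-\partial_iF)$. Acting on a scalar, it gives the matrix $-\sigma_x/4$, which commutes with $v$ and is fixed by $R_0$. Acting once more, it gives $|g\rangle\langle g|/8$. The coefficient of $\partial_i^2$ is therefore $An/[8(1+n)]$.

Let $\Sigma(z)$ be the coefficient of $\phi''$ in $L_1\phi(\nu)$. By phase covariance it is constant on the lasing circle. At the point of the circle with $\alpha>0$, the only nonzero derivatives of $w$ are $-\sqrt{n_*}$, with respect to ${\rm Im}\,\alpha$, and $(\kappa_0/\kappa)\sqrt{n_*}$, with respect to ${\rm Im}\,\beta$. Hence, on the circle,
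\be\label{SIG}
h\Sigma=\frac{hk^2}{n_*}\left[\frac{An_*}{8(1+n_*)}+\frac{\Gamma_1}{4}+\frac{\kappa_0^2}{\kappa^2}\frac{\Gamma_2}{4}\right]=D\,[1+O(\mu)],
\ee
where we used $1+n_*=A/\Gamma$ at $\mu=0$.

\section{Localization of the steady state near the lasing circle}

From here on we assume Eq.~(\ref{RANGE}). The constants $c,C>0$, and those implied by $\lesssim$, $\asymp$, and $O(\cdot)$, do not depend on $h$, $\mu$, $\delta$, or $t$. We define
\be
\bar\mu=\mu_++\sqrt h,\qquad s=\sqrt{h/\bar\mu},\qquad y=\sqrt{p^2+u^2},\qquad\U=\{|n-n_*|\le n_*/2,\ |d|\le1\},
\ee
so that $\sqrt h\lesssim s\le h^{1/4}$ and $|\mu|\lesssim\bar\mu$. We write $\E_\U$ for the average restricted to $\U$. Our aim is to show that, for every fixed integer $j\ge1$,
\be\label{MOM}
\E_\U(y^2+w^2)^j\lesssim s^{2j},\qquad\E_\U\,y^2(y^2+w^2)^{j-1}\lesssim hs^{2j-2},\qquad Q(\U^c)\lesssim h^j .
\ee

{\it Large intensities.} Let $P_l$ be the probability of $l$ photons in total. Stationarity of the projector onto at most $l$ photons gives $\Gamma_{\min}(l+1)P_{l+1}\le rP_l$. The generating function $\Xi(x)=\sum_lP_lx^l$ thus obeys $\Xi'\le(r/\Gamma_{\min})\Xi$, and
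\be
\E e^{N|z|^2/2}=4\,\Xi(2)\le4e^{2AN/\Gamma_{\min}} .
\ee
So there is a fixed ball ${\cal B}\supset\U$ outside which all moments of $Q$ are exponentially small in $N$. We cut off a smooth $\phi$ outside ${\cal B}$ and use $\Tr(\hat\rho\,{\cal L}^\dagger\Op\phi)=0$ in Eq.~(\ref{EXP}). This gives
\be\label{STAT}
\Big|\E_{\cal B}\sum_{l<m}h^lL_l\phi\Big|\lesssim h^m\|\phi\|_{C^{m+1}},
\ee
with the norm taken on a slightly larger ball. The pointwise estimates below are on ${\cal B}$.

{\it A Lyapunov function.} First let $\delta=0$, and put $q=|p|\sqrt n$. The function
\be
{\cal E}=\frac12\int_{n_*}^np(n')\,dn'+\frac k2|d|^2\qquad\text{satisfies}\qquad L_0{\cal E}=-q^2-k\mu|d|^2 .
\ee
It is an energy of the type used for oscillators with Hessian-driven damping~\cite{Alvarez2002}. To obtain dissipation in the remaining directions, we add two cross terms. With $\psi(n)=pn+p^2$, Eq.~(\ref{nuw}) gives
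\begin{align}
L_0(u|d|^2)&=k|d|^4+O\big(q|d|^2+|\mu||d|^2\big),\\
L_0(u\psi)&=k(2\psi'u^2+\psi|d|^2)-2\psi'pnu-\psi pn-\psi(p+\mu)u\nonumber\\
&\ge c(u^2+p^2|d|^2)-C\big(q^2+q|d|^2+|\mu||d|^2\big).
\end{align}
The last inequality is checked in three regions.
\begin{enumerate}
\item Near $n=n_*$, we have $\psi'\ge c$ and $p,\psi=O(q)$. The term $O(q|u|)$ is absorbed by $u^2$ and $q^2$.
\item Near $n=0$, we have $\psi\ge c$ and $n,u^2=O(q^2)$. The term $O(q|d|)$ is absorbed by $|d|^2$ and $q^2$.
\item Elsewhere $q\ge c$, so every term is $O(q^2)$.
\end{enumerate}

Set $W_0={\cal E}-\eta u(|d|^2+\psi)$, with $\eta>0$ small and fixed. Then $W_0\asymp p^2+|d|^2$, and
\be
L_0W_0\le-c\big(q^2+u^2+p^2|d|^2+|d|^4+\mu_+|d|^2\big)+C\mu_-|d|^2 .
\ee
In $\U$ we have $W_0\asymp y^2+w^2$, and restoring $\delta$ adds $O(|\delta|\sqrt{W_0})$. Outside $\U$, the bracket is at least $c|z|^2$. There $\delta$ adds $O(|\delta||z|^2)$, because $\nabla W_0(0)=0$. For small $h$ we obtain
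\begin{align}
L_0W_0&\le-c\,(y^2+W_0^2+\mu_+W_0)+C\big(\mu_-W_0+|\delta|\sqrt{W_0}\big)\le-c\,(y^2+\bar\mu W_0)+Ch&&\text{in }\U,\label{IN}\\
L_0W_0&\le-c|z|^2&&\text{outside }\U.\label{OUT}
\end{align}
The second step in Eq.~(\ref{IN}) is Young's inequality, with $\mu_-\lesssim\sqrt h$ and $\delta^2\lesssim h\bar\mu$.

{\it The vacuum.} The point $z=0$ is a classical equilibrium, so it must be excluded using the noise. For $\delta=0$, the linearization there has determinant $p(0)\kappa_0<0$ and hence an eigenvalue $\lambda>0$. Let $\xi$ be the corresponding normalized real combination of $\alpha$ and $\beta$, so that $L_0\xi=\lambda\xi+O(|z|^3+|\delta||z|)$. By Appendix~B, $L_1|\xi|^2\ge c$ at $z=0$.

Put $W=W_0-\Lambda\chi_0|\xi|^2$. Here $\chi_0\ge0$ is smooth, equals 1 near the origin, vanishes for $|z|\ge\eta'$, and satisfies $|z||\nabla\chi_0|\le\eta'$. A slowly varying function of $\ln|z|$ has these properties. We first fix $\Lambda$ so that $L_1W(0)\le-1$. Since $L_0(\chi_0|\xi|^2)\ge-C(\eta'+|\delta|)|z|^2$, we can then fix $\eta'$ so small that $W=W_0$ in $\U$, while $W\ge c$ and Eq.~(\ref{OUT}) hold for $W$ outside $\U$.

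{\it Moments.} We apply Eq.~(\ref{STAT}) to $W^j$ with $m=j+1$. Outside $\U$, we have $L_0W^j\le-c|z|^2$. Also, $L_1W^j\le-c$ near the origin, because $\nabla W(0)=0$. Thus $\sum_lh^lL_lW^j\le-ch$ outside $\U$ for small $h$.

In $\U$, the bound $|\nabla W|\lesssim\sqrt W$ shows that the derivatives of $W^j$ of order $i$ are $O(W^{\max(j-i/2,0)})$. Considering $W\ge h$ and $W<h$ separately, we get $h^l|L_lW^j|\lesssim h(W+s^2)^{j-1}$ for $l\ge1$. Together with Eq.~(\ref{IN}), this yields
\be
\E_\U\,W^{j-1}(y^2+\bar\mu W)+h\,Q({\cal B}\setminus\U)\lesssim h\,\E_\U(W+s^2)^{j-1}+h^{j+1}.
\ee
Since $h/\bar\mu=s^2$, induction on $j$ gives the first two bounds in Eq.~(\ref{MOM}), and also $Q({\cal B}\setminus\U)\lesssim s^{2j-2}$. The third bound follows because $j$ is arbitrary and $s\le h^{1/4}$.

\section{Derivation of Eqs.~(\ref{MAIN}) and (\ref{CRIT})}

\subsection{Distribution of the instantaneous frequency}

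We use Stein's method for non-Gaussian limits~\cite{Chatterjee2011}, with a corrected test function of the kind familiar from stochastic averaging. Let $x=\nu/s$, and write $S\propto e^{-U(x)}$, so that $U'=(s/D)(\nu^3/k+\mu\nu-k\delta)$. For a smooth function $Z(x)$, abbreviate $\|Z\|_i=\|Z\|_{C^i}$ and take
\be
\phi=\int_0^\nu Z(\nu'/s)\,d\nu'-\frac{u\nu}{n_*}Z(x).
\ee
Equation~(\ref{nuw}) gives $L_0\nu=-(p+\mu)\nu+k\delta(n-u)/n_*$, and
\be
L_0\phi=Z\,L_0\nu-\frac{\nu Z}{n_*}\big[k|d|^2-pn-(p+\mu)u+\delta w\big]-\frac{u}{n_*}(Z+xZ')L_0\nu .
\ee
The terms $-p\nu Z$ and $p\nu Zn/n_*$ cancel up to $O(y^2|w|)Z$. Moreover, $k\nu|d|^2/n_*=\nu^3/k+O(y^2|w|+y|w|^3)$ in $\U$. Hence, in $\U$,
\be
L_0\phi=-\frac DsU'Z+\|Z\|_1\,O\Big[(1+|x|)\,y\,\big(y|w|+|\mu w|+|\delta|\big)+y|w|^3+|\delta|w^2\Big].
\ee
By Eq.~(\ref{MOM}) and the Cauchy-Schwarz inequality, the mean of the square bracket is $O(h^{3/2}/s)$. Next, Eq.~(\ref{SIG}) gives
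\be
hL_1\phi=\frac DsZ'+\frac hs\,O\Big[(|\mu|+\sqrt W)\|Z\|_1+(1+|x|)\big(s\|Z\|_1+y\|Z\|_2\big)\Big].
\ee
The remainder in Eq.~(\ref{STAT}) with $m=2$ is $O(h^2s^{-3}\|Z\|_3)$, and the region $\U^c$ contributes less than any power of $h$. Dividing by $D/s\asymp h/s$, we arrive at
\be\label{STEIN}
|\E(Z'-U'Z)|\lesssim(s+\bar\mu)\|Z\|_1+\bar\mu\|Z\|_3 .
\ee

The coefficients of $x^3$, $x$, and $1$ in $U'$ are of order $h/\bar\mu^2$, $\mu/\bar\mu$, and $O(1)$, respectively. All are bounded. The first is of order one if $\mu\le\sqrt h$, and the second is positive and of order one otherwise. So there is a fixed $x_0$ such that, for $|x|\ge x_0$,
\be
xU'\ge cx^2,\qquad U''\ge0,\qquad|U''|+|U'''|\lesssim|U'| .
\ee
Any polynomially bounded solution of $Y'-U'Y=\varphi$ therefore obeys
\be\label{ODE}
(1+|U'|)|Y|+|Y'|\lesssim\sup|\varphi| .
\ee
Indeed, for $x\ge x_0$ we have $Y=-e^U\int_x^\infty\varphi e^{-U}dx'$, and convexity gives $|Y|\le\sup|\varphi|/U'$. The case $x\le-x_0$ is the same, and the interval between is covered by integrating the equation.

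For $\theta\ge0$, we choose $\varphi=e^{-is\theta x}-\int Se^{-i\theta\nu}d\nu$ and $Z=e^U\int_{-\infty}^x\varphi e^{-U}dx'$. This $Z$ is bounded, because $\varphi$ has zero mean under $S$. The functions $Z$, $Z'$, and $Z''$ solve the above equation with right-hand sides $\varphi$, $\varphi'+U''Z$, and $\varphi''+2U''Z'+U'''Z$. Applying Eq.~(\ref{ODE}) three times gives $\|Z\|_1\lesssim1$ and $\|Z\|_3\lesssim(1+s\theta)^2$. Equation~(\ref{STEIN}) becomes
\be\label{CF}
\Big|\E e^{-i\theta\nu}-\int S(\nu)e^{-i\theta\nu}d\nu\Big|\lesssim s+\bar\mu+h\theta^2 .
\ee

\subsection{Time evolution}

Introduce $(\hat X,\hat Y)=\Tr(\hat\rho\hat X^\dagger\hat Y)$, with norm $\|\cdot\|_\rho$, and let ${\cal T}_t=e^{t{\cal L}^\dagger}$. The Kadison-Schwarz inequality and the stationarity of $\hat\rho$ make ${\cal T}_t$ a contraction in this norm. It therefore extends to $\hat a_j$, and $g_j(t)=(\hat a_j,{\cal T}_t\hat a_j)/\|\hat a_j\|_\rho^2$. Also, $\|\Op\phi\|_\rho^2\le\E|\phi|^2$.

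Let $\chi$ be a smooth cutoff with compact support in $n>0$ and equal to 1 near $\U$. We show that ${\cal T}_t\Op\phi_0$ stays close to $\Op\phi_t$, where
\be
\phi_t=\chi\,\frac{\alpha}{|\alpha|}\,e^{b(t)-i\theta(t)\nu},\qquad b(t)=-\int_0^t(D\theta^2+ik\delta\theta)\,dt',\qquad e_t\equiv|e^{b(t)}| .
\ee
In $\U$, we have $L_0\arg\alpha=-kw/n=-\nu+O(y|w|)$ and $L_0\nu=-\mu\nu+k\delta+O(y|w|+y|\delta|)$. Thus,
\begin{align}
L_0\phi_t&=\phi_t\big[-i(1-\mu\theta)\nu-ik\delta\theta+(1+\theta)\,O(y|w|+y|\delta|)\big],\\
hL_1\phi_t&=\phi_t\big[-D\theta^2+h\theta^2O(|\mu|+\sqrt W)+(1+\theta)\,O(h)\big].
\end{align}
Since $\dot\theta=1-\mu\theta$, the explicit terms add up to $\partial_t\phi_t$. Outside $\U$, the difference $(L_0+hL_1-\partial_t)\phi_t$ is $O[(1+\theta)^2e_t]$. We now use Eq.~(\ref{EXP}) with $m=2$, the bounds~(\ref{MOM}), and Duhamel's formula to obtain
\be\label{DUH}
\|{\cal T}_t\Op\phi_0-\Op\phi_t\|_\rho\lesssim\int_0^t\Big[\sqrt h\,s\,(1+\theta)+h(s+|\mu|)\theta^2+h^2(1+\theta)^3\Big]e_{t'}\,dt' .
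\ee

These integrals are bounded uniformly in $t$. First, $\int_0^\infty\theta^2e_t\,dt=1/D$ exactly. Second, let $t_1=1/(\mu_++h^{1/3})$. We have $\theta\asymp t$ for $t\le t_1$, and $\theta\gtrsim t_1$ afterwards. Since $ht_1^3\le1$,
\be
\int_0^\infty(1+\theta)e_t\,dt\lesssim t_1^2+\frac{1}{Dt_1}\lesssim\frac{\mu_++h^{1/3}}{h}.
\ee
Third, $\dot\theta\le1+M\sqrt h\,\theta$ implies $D\int_0^t\theta^2dt'\gtrsim h\theta^3/(1+\sqrt h\,\theta)$. This is at least $c(h^{1/3}\theta)^2$ whenever $h^{1/3}\theta\ge1$. Hence $\theta\,e_t^{1/2}\lesssim h^{-1/3}$, and $\int_0^\infty\theta^3e_t\,dt\lesssim h^{-4/3}$.

The right-hand side of Eq.~(\ref{DUH}) is therefore at most a constant times
\be\label{TOT}
\frac{\mu_++h^{1/3}}{\sqrt{\bar\mu}}+s+|\mu|+h^{2/3}\lesssim\sqrt{\mu_+}+h^{1/12}.
\ee

It remains to return to the field operators. By Eq.~(\ref{MOM}) and $\beta=(\kappa/\kappa_0)(\alpha-d)$,
\be
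\|\hat\alpha-\sqrt{n_*}\Op\phi_0\|_\rho\lesssim\sqrt h,\qquad\|\sqrt h\,\hat a_2-(\kappa/\kappa_0)\hat\alpha\|_\rho\lesssim s,\qquad\|\hat\alpha\|_\rho^2=n_*+O(\sqrt h).
\ee
Moreover, Eq.~(\ref{RULES}) gives
\be
(\hat\alpha,\Op\phi_t)=\E(\bar\alpha\phi_t-h\partial_\alpha\phi_t)=\sqrt{n_*}\,e^{b(t)}\,\E e^{-i\theta\nu}+O(\sqrt h).
\ee
Thus $g_j(t)=e^{b(t)}\E e^{-i\theta\nu}$, up to $O(s)$ and the error~(\ref{DUH}). Inserting Eqs.~(\ref{CF}) and (\ref{TOT}), and using $h\theta^2e_t\lesssim h^{1/3}$, proves Eq.~(\ref{MAIN}).

Finally, let $|\mu|\le M\sqrt h$ and $t\le Mh^{-1/4}$. Then $s\asymp h^{1/4}$ and $\theta=t+O(1)$, so the right-hand sides of Eqs.~(\ref{CF}) and (\ref{DUH}) are $O(h^{1/4})$. So are $b(t)$ and $\int|\nu|S\,d\nu$. This proves Eq.~(\ref{CRIT}).

\begin{thebibliography}{99}
\bibitem{Bender1998} C. M. Bender and S. Boettcher, Phys. Rev. Lett. {\bf 80}, 5243 (1998).
\bibitem{Ozdemir2019} \c{S}. K. \"Ozdemir, S. Rotter, F. Nori, and L. Yang, Nat. Mater. {\bf 18}, 783 (2019).
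\bibitem{Peng2014} B. Peng {\it et al.}, Nat. Phys. {\bf 10}, 394 (2014).
\bibitem{Chang2014} L. Chang {\it et al.}, Nat. Photon. {\bf 8}, 524 (2014).
\bibitem{Arkhipov2019} I. I. Arkhipov, A. Miranowicz, O. Di Stefano, R. Stassi, S. Savasta, F. Nori, and \c{S}. K. \"Ozdemir, Phys. Rev. A {\bf 99}, 053806 (2019); arXiv:1901.11421.
\bibitem{Scully1967} M. O. Scully and W. E. Lamb, Jr., Phys. Rev. {\bf 159}, 208 (1967).
\bibitem{Arkhipov2020} I. I. Arkhipov, A. Miranowicz, F. Minganti, and F. Nori, Phys. Rev. A {\bf 101}, 013812 (2020).
\bibitem{Minganti2021} F. Minganti, I. I. Arkhipov, A. Miranowicz, and F. Nori, ``Liouvillian spectral collapse in the Scully-Lamb laser model,'' arXiv:2103.05625.
\bibitem{Ortega2026} C. Ortega-Taberner, R. E. Cotton, and P. R. Eastham, ``Liouvillian exceptional points in the emergence of quantum synchronization,'' arXiv:2609.18867.
\bibitem{Petermann1979} K. Petermann, IEEE J. Quantum Electron. {\bf 15}, 566 (1979).
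\bibitem{Wang2020} H. Wang, Y.-H. Lai, Z. Yuan, M.-G. Suh, and K. Vahala, Nat. Commun. {\bf 11}, 1610 (2020).
\bibitem{Yoo2011} G. Yoo, H.-S. Sim, and H. Schomerus, Phys. Rev. A {\bf 84}, 063833 (2011).
\bibitem{Bai2023} K. Bai {\it et al.}, Natl. Sci. Rev. {\bf 10}, nwac259 (2023).
\bibitem{Zheng2025} X. Zheng and Y. D. Chong, ``Noise constraints for nonlinear exceptional point sensing,'' arXiv:2410.08502.
\bibitem{Darcie2025} T. Darcie and J. S. Aitchison, ``Noise-induced limits on responsivity and SNR for nonlinear exceptional point sensing,'' arXiv:2509.20346.
\bibitem{Yu2026} X.-H. Yu and C.-F. Qiao, ``Fixed-point bifurcations and path-information bounds in nonlinear exceptional-point sensing,'' arXiv:2609.39046.
\bibitem{Weis2022} C. Weis, M. Fruchart, R. Hanai, K. Kawagoe, P. B. Littlewood, and V. Vitelli, ``Exceptional points in nonlinear and stochastic dynamics,'' arXiv:2207.11667.
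\bibitem{Shmakov2023} S. Shmakov and P. B. Littlewood, ``Coalescence of limit cycles in the presence of noise,'' arXiv:2306.09524.
\bibitem{Kubo1954} R. Kubo, J. Phys. Soc. Jpn. {\bf 9}, 935 (1954).
\bibitem{Sounas2018} D. L. Sounas and A. Al\`u, Phys. Rev. B {\bf 97}, 115431 (2018).
\bibitem{Lee1998} A. M. van der Lee, M. P. van Exter, A. L. Mieremet, N. J. van Druten, and J. P. Woerdman, Phys. Rev. Lett. {\bf 81}, 5121 (1998).
\bibitem{Mollow1975} B. R. Mollow, Phys. Rev. A {\bf 12}, 1919 (1975).
\bibitem{Alvarez2002} F. Alvarez, H. Attouch, J. Bolte, and P. Redont, J. Math. Pures Appl. {\bf 81}, 747 (2002).
\bibitem{Chatterjee2011} S. Chatterjee and Q.-M. Shao, Ann. Appl. Probab. {\bf 21}, 464 (2011).
\end{thebibliography}

\end{document}
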